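\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\OO{\mathbb{O}}
\newcommand\rOO{\mathbf{O}}
\newcommand\one{\mathbf{1}}
\newcommand\AB{\mathcal{AB}}
\newcommand\AK{\mathcal{AK}}
\newcommand\cR{\mathcal{R}}
\newcommand\go{\mathsf{B}}
\newcommand\gok{\mathsf{K}}
\newcommand\h{\mathfrak{h}}
\newcommand\p{\mathfrak{p}}
\newcommand\g{\mathfrak{g}}
\newcommand\cp{{\cap}}
\newcommand\cu{{\cup}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\cro}{cr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
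\newtheorem{defin}[theo]{Definition}
\newtheorem{eg}[theo]{Example}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\alph*)}

\begin{document}

\title[Relations and rationality of bubbles]{Relations and rationality of bubbles\\ in the affine Brauer and Kauffman categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savage and Webster showed that, in a suitably finite module category over the affine Brauer category, the bubbles act on a brick by a rational series determined by the minimal polynomial of the dot. We replace finiteness by the weakest possible hypothesis, namely that the action satisfies some nontrivial relation. A relation with $n$ strands and at most $b$ dots on each forces the bubble series to be that of a polynomial of degree at most $b+2n-2$, and this bound is attained for all $b$ and $n$. For arbitrary objects over arbitrary commutative rings, we use Hankel determinants to determine exactly which bubble parameters are compatible with a relation. We prove analogous results, without optimality of the bound, for the affine Kauffman category.
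\end{abstract}

\maketitle

%=====================
\section{Introduction}
%=====================

The \emph{affine Brauer category} $\AB$ of Rui and Song \cite{RS19} and the \emph{affine Kauffman category} $\AK$ of Gao, Rui and Song \cite{GRS22} are monoidal categories of dotted string diagrams. They act on many categories of representations in types $B$, $C$ and $D$. In any action, a closed loop with $k$ dots, called a \emph{bubble}, gives a central endomorphism $\omega_k$ of each object. The restrictions on the $\omega_k$ first arose as \emph{admissibility} conditions for cyclotomic BMW algebras and their degenerate versions; see \cite{AMR06,Goo11,Goo12}. We discuss the Brauer case first.

Savage and Webster \cite[Th.~4.2]{SW} put these restrictions in the following form. Let $\kk$ be a field of characteristic other than two, and let $L$ be a \emph{brick}, that is, an object with $\End(L)=\kk$, in a locally finite abelian or schurian module category. Then the dot has a minimal polynomial $m_L$, and the series $\OO_L(u)=1+\frac{2}{2u-1}\sum_{k\ge0}\omega_ku^{-k}$ satisfies
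\begin{equation}\label{SWformula}
\OO_L=\OO_{m_L},\qquad\text{where}\quad
\OO_f(u)=\frac{\big((-1)^{\deg f}u-\frac12\big)f(-u)}{(u-\frac12)f(u)}.
\end{equation}
The role of finiteness is to supply the one-strand relation $m_L(x)=0$. Local finiteness is also the setting of the recent work \cite{BSW26} relating $\AB$ to 2-iquantum groups.

In this paper we ask what an \emph{arbitrary} relation says about the bubbles. By a relation we mean a linear combination of diagrams that acts as zero on $L$, but whose vanishing does not follow from the definition of $\AB$ and the values of the bubbles. A relation need not contain any dots, and a brick can satisfy one even when its dot is transcendental (Example~\ref{transcendental}). Our main result, Theorem~\ref{main}, holds in every module category and over every field, once \eqref{SWformula} is rewritten without dividing by two. It says that \eqref{SWformula} holds as soon as $L$ satisfies some relation. Here $m_L$ is a canonically defined polynomial, equal to the minimal polynomial of the dot whenever that exists. Moreover, if the relation is a combination of basis diagrams with $n$ strands and at most $b$ dots on each strand, then
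\begin{equation}\label{bound}
\OO_L=\OO_f\quad\text{for a monic polynomial $f$ with}\quad \deg f\le b+2n-2.
\end{equation}
If $L$ is also a simple object of an abelian category, then the dot itself is algebraic of degree at most $b+2n-2$. The theorem of Savage and Webster is the case $n=1$. The bound \eqref{bound} is attained for all $b$ and $n$ (Theorem~\ref{sharp}). The hypothesis cannot be weakened, since every admissible sequence of bubble values occurs for an action with no relations.

We also treat objects that are not bricks, over any commutative ring. In this generality the bubble series need not be rational (Example~\ref{dual}), and one must consider instead the ideal $\h_N$ generated by the $N\times N$ minors of the Hankel matrix $(\omega_{i+j})$. Theorem~\ref{rings} says that the leading coefficients of a relation as above are annihilated by $\h_{b+3n-2}$. They are annihilated by $\h_{b+2n-1}$, which is optimal, whenever the coefficient ring is reduced or contains $\Q$. Conversely, any element annihilating some $\h_N$ is a coefficient of a relation in a suitable action (Corollary~\ref{criterion}). In Theorem~\ref{mainK} we extend the Kauffman analogue \cite[Th.~5.6]{SW} of \eqref{SWformula} in the same way, with the bound $2a+2n-2$, where $a$ is the total number of dots.

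The idea of the proof is to turn an arbitrary relation into one supported on $n$ adjacent cups, where the problem becomes commutative. The one-strand step is a denominator-free version of the curl argument of \cite{SW}. For one-strand relations on objects other than bricks, see also \cite[\S3.5]{BWW} and the deformed cyclotomic quotients of \cite{BSW26}. The link between Hankel matrices, rationality and negligible morphisms is familiar when dots slide freely through crossings \cite{Kho}. Our extraction of coefficients follows Alon's Combinatorial Nullstellensatz \cite{Alo99}, and our use of antisymmetrization is modelled on the use of discriminants by Nagpal and Snowden \cite{NS}. The result for simple objects is in the spirit of Kaplansky's theorem on primitive PI algebras. Corollary~\ref{criterion}\ref{simplicity} is a diagrammatic counterpart of Etingof's problem on simplicity of central quotients of enveloping algebras in complex rank \cite[Problem~3.23]{Eti}, for which Utiralova \cite{Uti} constructed non-simple examples.

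We leave two questions open. We do not know whether $b+3n-2$ can be lowered to $b+2n-1$ for non-reduced rings not containing $\Q$, and we do not know the optimal bound in the Kauffman case.

%=====================================
\section{The affine Brauer category}\label{sec:AB}
%=====================================

In this section, we recall the affine Brauer category and study how dots and crossings act on its morphism spaces. We let $\kk$ be any commutative ring and $R$ a commutative $\kk$-algebra. Our conventions are those of \cite{SW}, which are the mirror image of those of \cite{RS19}.

\begin{defin}[{\cite{RS19}}]
The category $\AB$ is the strict $\kk$-linear monoidal category generated by an object $\go$ and morphisms $\cp\colon\go^2\to\one$, $\cu\colon\one\to\go^2$, $s\colon\go^2\to\go^2$ and $x\colon\go\to\go$. The cap $\cp$, the cup $\cu$ and the crossing $s$ satisfy the relations of the Brauer category, and the \emph{dot} $x$ satisfies
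\begin{equation}\label{dots}
(x\otimes1)s-s(1\otimes x)=1-\cu\cp,\qquad \cp(x\otimes1)=-\cp(1\otimes x).
\end{equation}
\end{defin}

Reflection in a horizontal line is an anti-involution of $\AB$ \cite[Prop.~2.3]{SW}. For a polynomial $f$, put $\cu_f=(1\otimes f(x))\cu$ and $\tau(f)=\cp\cu_f$. The \emph{bubbles} are the morphisms $\tau(x^k)$. We call a sequence $\omega=(\omega_k)$ in $R$ \emph{admissible} if it is the image of the bubbles under an algebra homomorphism $\End_\AB(\one)\to R$.

Fix an admissible $\omega$. Let $\AB(\omega)$ be obtained from $\AB$ by extending scalars to $R$ and taking the quotient by the left tensor ideal generated by the $\tau(x^k)-\omega_k$. Thus a bubble in the rightmost region of a diagram is a scalar, and we regard $\tau$ as an $R$-linear map $R[x]\to R$. Set
\[
W(u)=\sum_{k\ge0}\omega_ku^{-k-1},\qquad \partial f(x)=\frac{f(x)-f(-x)}{2x}.
\]
The operator $\partial$ is defined over $\Z$. By \eqref{dots}, we have $s\cu_f=\cu_{c(f)}$, where $c$ is the $R$-linear operator given by
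\begin{equation}\label{crec}
c(1)=1,\qquad c(xf)=-xc(f)-f+\tau(f).
\end{equation}
Writing $[\,\cdot\,]_{\ge0}$ for the polynomial part of a series, the solution of this recursion is
\begin{equation}\label{cformula}
c(f)(x)=f(-x)+[fW]_{\ge0}(-x)-\partial f(x).
\end{equation}

Let $M_n=\Hom_{\AB(\omega)}(\one,\go^{2n})$. We say that its elements have $n$ \emph{strands}. Bending strands around the left side identifies each nonzero morphism space with some $M_n$, compatibly with left tensor ideals. Number the endpoints $1,\dotsc,2n$ from left to right, and let $x_i$ be the dot at the $i$-th endpoint. Then $M_n$ is a module over $P=R[x_1,\dotsc,x_{2n}]$.

We identify a perfect matching $D$ of the endpoints with its undotted diagram. Let $\cro(D)$ be the number of pairs of interlacing arcs of $D$, and put
\[
\p_D=\big(x_i+x_j:\{i,j\}\in D\big)\subseteq P,\qquad D_0=\cu^{\otimes n},\qquad y_i=x_{2i}.
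\]
Note that $f_1(y_1)\dotsm f_n(y_n)D_0=\cu_{f_1}\otimes\dotsb\otimes\cu_{f_n}$.

\begin{prop}\label{basis}
The $R$-module $M_n$ has a basis consisting of the elements $x^\alpha D$, where $D$ is a matching and $x^\alpha$ is a monomial in the variables at the right endpoints of its arcs. A diagram with $a$ dots is a combination of basis elements with at most $a$ dots.
\end{prop}

\begin{proof}
Modulo diagrams with fewer dots, a dot slides freely along its strand, up to sign. Induction on the number of dots therefore gives spanning, over the ring generated by the bubbles, together with the last assertion. When $2$ is invertible, \cite[Th.~B]{RS19} states that these elements form a basis over the polynomial ring on the bubbles with an even number of dots. (The choice of endpoint only changes the basis by a triangular matrix.)

It remains to pass from $\Z[\frac12]$ to $\Z$, since the general case then follows by base change. Let $\Lambda$ be the quotient of $\Z[w_0,w_1,\dotsc]$ by the elements
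\[
\rho_r=2w_{2r+1}+w_{2r}-\sum_{j=0}^{2r}(-1)^jw_jw_{2r-j},\qquad r\ge0.
\]
By \eqref{cformula}, the identity $\cp s\cu_{f}=\cp\cu_f$ for $f=x^{2r+1}$ says that the bubbles satisfy $\rho_r=0$. So, over $\Z$, our elements span $\Hom_\AB(\one,\go^{2n})$ as a $\Lambda$-module, and they become a basis over $\Lambda[\frac12]=\Z[\frac12][w_0,w_2,\dotsc]$. It suffices to show that $\Lambda$ has no $2$-torsion. Modulo $2$, the elements $\rho_r\equiv w_{2r}+w_r^2$ form a regular sequence, so all their syzygies are Koszul syzygies and lift to $\Z$. Hence, in any equation $2g=\sum g_r\rho_r$, the $g_r$ can be replaced by multiples of $2$, and then $g\in(\rho_0,\rho_1,\dotsc)$.
\end{proof}

The module $M_n$ has two useful filtrations. First, let $F_k$ be the span of the basis elements with $\cro(D)\le k$. For $\{i,j\}\in D$, sliding a dot along this arc writes $(x_i+x_j)D$ as a combination of undotted diagrams with fewer than $\cro(D)$ crossings. By induction, $F_k$ is a $P$-submodule and
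\begin{equation}\label{crossfilt}
F_k/F_{k-1}\cong\bigoplus_{\cro(D)=k}P/\p_D.
\end{equation}
Second, filter $M_n$ by the number of dots. By Proposition~\ref{basis} and \eqref{dots}, the associated graded module is $\bigoplus_DP/\p_D$, where $P$ acts by multiplication and the symmetric group $S_{2n}$ acts by permuting variables and matchings.

\begin{defin}
The \emph{symbol} $\bar\phi=(\bar\phi_D)$ of a nonzero $\phi\in M_n$ is the part of its basis expansion with the most dots. The \emph{width} of $\phi$ is the largest exponent of a single variable in $\bar\phi$.
\end{defin}

In particular, a combination of basis diagrams with at most $b$ dots on each strand has width at most $b$. Call $g\in P$ \emph{$D$-regular} if it is not a zero divisor on $P/\p_D$, and set
\[
M_n[D]=\{v\in M_n:\p_Dv=0\},\qquad \Theta=\prod_{i=2}^n\prod_{j=1}^{2i-2}(x_{2i}+x_j).
\]

\begin{lem}\label{support}
\begin{enumerate}
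\item\label{supa} There are elements $G_D\in P$ with $G_DM_n\subseteq M_n[D]$, such that every nonzero $\phi\in M_n$ has $G_D\phi\ne0$ for some $D$.
\item\label{supb} Every $D$-regular element acts injectively on $M_n[D]$, and $M_n[D_0]=PD_0$.
\item\label{supc} We have $\Theta M_n\subseteq PD_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $D'\ne D$, the generator of $\p_{D'}$ given by an arc of $D'$ not in $D$ is $D$-regular. Let $G_D$ be the product of one such generator for each $D'\ne D$. By \eqref{crossfilt}, the product of all the ideals $\p_{D'}$ kills $M_n$, so $\p_DG_DM_n=0$. If the leading term of $\phi$ for the filtration $F$ has a nonzero $D$-component, then $G_D\phi\ne0$. This proves \ref{supa}.

Since $\p_D$ contains a $D'$-regular element for each $D'\ne D$, the leading term of a nonzero $v\in M_n[D]$ lies in the summand $P/\p_D$. This gives the first claim of \ref{supb}. The second follows because $\cro(D_0)=0$.

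By \ref{supa}, any $g\in\bigcap_D\p_D$ kills $M_n$, since $G_Dg\phi=gG_D\phi=0$ for all $D$. If $D\ne D_0$, take the largest $i$ with $\{2i-1,2i\}\notin D$. Then $2i$ is matched to some $j\le2i-2$, so $\Theta\in\p_D$. Hence $\p_{D_0}\Theta$ kills $M_n$, and \ref{supc} follows from \ref{supb}.
\end{proof}

We can thus define $\pi\colon M_n\to R[y_1,\dotsc,y_n]$ by $\Theta\phi=\pi(\phi)D_0$. Put
\[
\Delta_n(y)=\prod_{j<i}(y_i-y_j),\qquad \Delta_n(y^2)=\prod_{j<i}(y_i^2-y_j^2).
\]

\begin{prop}\label{symbol}
Suppose $\bar\phi_D\ne0$, and choose $\sigma\in S_{2n}$ with $\sigma D=D_0$. Then the top-degree part of $\pi(\sigma\phi)$ is $g(y)\Delta_n(y^2)$, where $g$ is obtained from $\bar\phi_D$ by renaming the variables and changing some of their signs.
\end{prop}

\begin{proof}
Compute in the associated graded module for the dot filtration. There $\sigma$ carries the $D$-component to the $D_0$-component, and $\Theta$ acts on the latter by the non-zero-divisor $\Delta_n(y^2)$.
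\end{proof}

%=====================================
\section{The affine Kauffman category}\label{sec:AK}
%=====================================

In this section, we prove a substitute for Proposition~\ref{symbol} in the affine Kauffman category, where sliding a dot does not lower the number of dots. We keep $\kk$ and $R$ as above, and fix $z,t\in\kk^\times$.

\begin{defin}[{\cite{GRS22}, with the conventions of \cite{SW}}]
The category $\AK$ is the strict $\kk$-linear monoidal category generated by an object $\gok$, a cap, a cup, an invertible crossing $T$ and an invertible dot $x$. The relations are those of framed tangles, together with
\begin{gather}
T-T^{-1}=z(1-\cu\cp),\qquad \cp T^{-1}=t\cp,\qquad \cp\cu=1+z^{-1}(t-t^{-1}),\label{skein}\\
T(1\otimes x)=(x\otimes1)T^{-1},\qquad \cp(x\otimes1)=\cp(1\otimes x^{-1}).\label{dotsK}
\end{gather}
\end{defin}

There is again an anti-involution that interchanges cup and cap and fixes $T$ and $x$ \cite[\S1]{GRS22}. We define $\cu_f$, $\tau$, $(\omega_k)_{k\in\Z}$, $\AK(\omega)$, $M_n$, $P$, $D_0$ and $y_i$ as before, using Laurent polynomials throughout. Both $x$ and $x^{-1}$ count as one dot. For each matching $D$ we fix a tangle with $\cro(D)$ crossings, also denoted $D$. In the definitions of $\p_D$ and $\Theta$ we replace $x_i+x_j$ by $x_ix_j-1$.

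\begin{lem}\label{basisK}
The elements $x^\alpha D$, with $x^\alpha$ a Laurent monomial in the variables at the right endpoints of $D$, form a basis of $M_n$. A diagram with at most $k$ crossings and at most $a$ dots is a combination of those with $\cro(D)\le k$ and $\sum_i|\alpha_i|\le a$.
\end{lem}

\begin{proof}
The second assertion is the usual straightening, by induction on $k$. Modulo diagrams with fewer crossings and no more dots, \eqref{skein} and \eqref{dotsK} allow us to switch crossings and to slide dots. By the bubble slide relations \cite[Prop.~3.9]{SW}, a dotted loop without crossings can be moved across a strand without creating crossings or increasing the number of dots. Such loops can therefore be moved to the right edge, where they are scalars. Reidemeister moves that do not increase the number of crossings then bring the diagram to the chosen form.

Over $\Z[z^{\pm1},t^{\pm1}]$, the basis theorem \cite[Th.~1.6]{GRS22} states that one reduced tangle for each matching, with arbitrary powers of the dot at one end of each arc, gives a basis over the polynomial ring on the bubbles with a positive number of dots. Changing the tangle or the chosen ends is triangular with respect to $\cro(D)$. The first assertion follows by base change.
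\end{proof}

It follows that, for $\{i,j\}\in D$,
\begin{equation}\label{slideK}
(x_i-x_j^{-1})D,\ (x_i^{-1}-x_j)D\ \in\ \sum_{\cro(D')<\cro(D)}\Big(RD'+\sum_lRx_lD'+\sum_lRx_l^{-1}D'\Big).
\end{equation}
Hence \eqref{crossfilt} holds, and so does Lemma~\ref{support}, with the same proof. We define $\pi$ as before.

\begin{prop}\label{detectK}
If $\phi\in M_n$ is nonzero, then $\pi(\sigma\phi)\ne0$ for some braid $\sigma$.
\end{prop}

\begin{proof}
Let $T_i$ be the crossing of strands $i$ and $i+1$. The element $\eta_i=x_ix_{i+1}-1$ commutes with $T_i$, and capping these two strands kills $\eta_iM_n$. So the affine Hecke relations $T_i-T_i^{-1}=z$ and $x_i=T_ix_{i+1}T_i$ hold on $\eta_iM_n$. A direct calculation then shows that the intertwiner $\Psi_i=\eta_i\big((x_i-x_{i+1})T_i-zx_i\big)$ satisfies
\[
\Psi_ig=g^{s_i}\Psi_i\quad(g\in P),\qquad \Psi_i^2=\eta_i^2\big(z^2x_ix_{i+1}-(x_i-x_{i+1})^2\big),
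\]
where $s_i$ is the transposition $(i,i+1)$. If $\{i,i+1\}\notin D$, then $\Psi_i^2$ is $D$-regular. In that case, by Lemma~\ref{support}\ref{supb}, $\Psi_i$ embeds $M_n[D]$ in $M_n[s_iD]$.

Choose $D$ with $G_D\phi\ne0$. A shortest sequence of adjacent transpositions taking $D$ to $D_0$ gives a nonzero element $v=\Psi_{i_r}\dotsm\Psi_{i_1}G_D\phi$ of $M_n[D_0]$. As $\Theta$ is $D_0$-regular, $\Theta v\ne0$. Since $\Psi_i\in PT_i+P$ and $\Psi_ig=g^{s_i}\Psi_i$, we can write $v=\sum_\sigma g_\sigma\sigma\phi$ with $g_\sigma\in P$ and $\sigma$ braids. So $\Theta\sigma\phi\ne0$ for some $\sigma$.
\end{proof}

\begin{prop}\label{windowK}
Suppose $\phi\in M_n$ is a combination of diagrams with at most $a$ dots. Then, for each $l$, the exponents of $y_l$ in $\pi(\phi)$ lie in a set of $2a+2n-1$ consecutive integers.
\end{prop}

\begin{proof}
The map $\pi$ is $P$-linear, where $x_{2i}$ and $x_{2i-1}$ act on the target by $y_i$ and $y_i^{-1}$. The exponents of $y_l$ in $\pi(D_0)=\prod_{j<i}(y_iy_j-1)(y_iy_j^{-1}-1)$ lie in a set $J$ of $2n-1$ consecutive integers. By Lemma~\ref{basisK}, it is enough to show that the exponents of $y_l$ in every $\pi(D)$ lie in $J$. We take $D\ne D_0$ and use induction on $\cro(D)$.

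First suppose that $\{2l,j\}\in D$ with $j\ne2l-1$. Then $x_j$ acts by a monomial $w$ not involving $y_l$. By \eqref{slideK} and induction, the exponents of $y_l$ in $(y_l-w^{-1})\pi(D)$ and in $(y_l^{-1}-w)\pi(D)$ are within distance one of $J$. The claim follows by looking at the highest exponent in the first product and the lowest in the second.

Now suppose that $\{2l-1,2l\}\in D$, and choose an arc $\{i,j\}$ of $D$ that is not in $D_0$. Delete the cup $\{2l-1,2l\}$, apply \eqref{slideK} in $M_{n-1}$, and insert the cup again. This writes $(x_i-x_j^{-1})D$ as a combination of terms $gD'$, where $\cro(D')<\cro(D)$ and $g$ involves neither $x_{2l-1}$ nor $x_{2l}$. Since $x_i-x_j^{-1}$ acts by a non-zero-divisor not involving $y_l$, the claim follows by induction.
\end{proof}

%=====================================
\section{Module categories over the affine Brauer category}\label{sec:BrauerModules}
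%=====================================

In this section, we prove our main results. Let $\cR$ be any $\kk$-linear category with a $\kk$-linear monoidal action of $\AB$. Fix an object $V\in\cR$ and a commutative $\kk$-subalgebra $R\subseteq\End_\cR(V)$ containing the bubbles $\omega_k$; for instance, $R$ could be the center. By naturality, the action on $V$ gives a functor $\AB(\omega)\to\cR$, $\go^k\mapsto\go^kV$, whose kernel is a left tensor ideal. A \emph{relation on $V$} is a nonzero element of some $M_n$ that lies in this kernel. The functor is faithful exactly when there are no relations.

\subsection{Relations and Hankel determinants}

Call $\phi\in M_n$ \emph{negligible} if $\xi\phi=0$ for all $\xi\colon\go^{2n}\to\one$.

\begin{lem}\label{negl}
Every relation on $V$ is negligible. Conversely, every nonzero negligible $\phi$ is a relation on some object with endomorphism ring $R$ and bubbles $\omega$.
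\end{lem}

\begin{proof}
If $\phi$ is a relation, then $\xi\phi$ is an element of $R\subseteq\End_\cR(V)$ that acts as zero. For the converse, the interchange law shows that the left tensor ideal generated by $\phi$ meets $\End(\one)=R$ in the set of all $\xi\phi$. So we can take the image of $\one$ in the quotient of $\AB(\omega)$ by this ideal.
\end{proof}

Let $\h_N\subseteq R$ be the ideal generated by the $N\times N$ minors of $(\omega_{i+j})_{i,j\ge0}$. Laplace expansion gives $\h_{N+N'}\subseteq\h_N\h_{N'}$. Let $\tau_N=\tau^{\otimes N}\colon R[y_1,\dotsc,y_N]\to R$, so that $\cp^{\otimes N}gD_0=\tau_N(g)$. The minor with rows $i_1,\dotsc,i_N$ and columns $j_1,\dotsc,j_N$ is $\tau_N\big(y_1^{j_1}\dotsm y_N^{j_N}\det(y_k^{i_l})\big)$. Every alternant is divisible by $\Delta_N(y)$, which is the alternant for the first $N$ rows. Therefore
\begin{equation}\label{hankel}
\h_N=\tau_N\big(\Delta_N(y)R[y_1,\dotsc,y_N]\big),
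\end{equation}
and $\h_N$ is generated by the minors that use the first $N$ rows.

\begin{lem}\label{extract}
Suppose $\psi\in R[y_1,\dotsc,y_n]$ is nonzero and $\tau_n(h\psi)=0$ for all $h$. Let $y^\alpha$ be a monomial with all exponents less than $N$.
\begin{enumerate}
\item\label{exa} If $|\alpha|=\deg\psi$, or if all exponents in $\psi$ are less than $N$, then $\h_N^n$ annihilates the coefficient of $y^\alpha$ in $\psi$.
\item\label{exb} If $N\ge n$ and $|\alpha|=\deg\psi+\binom n2$, then $\h_N$ annihilates the coefficient of $y^\alpha$ in $\Delta_n(y)\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{exa} Let $\mu_1,\dotsc,\mu_n\in\h_N$. By Cramer's rule, there are $h_i\in R[x]$ with $\tau(h_ix^k)=\mu_i\delta_{k,\alpha_i}$ for $0\le k<N$. A monomial $y^\kappa$ of $\psi$ contributes to $\tau_n(h_1(y_1)\dotsm h_n(y_n)\psi)$ only if, for each $i$, either $\kappa_i=\alpha_i$ or $\kappa_i\ge N$. Under either hypothesis this forces $\kappa=\alpha$. So $\mu_1\dotsm\mu_n$ annihilates the coefficient.

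\ref{exb} The $G\in R[y_1,\dotsc,y_N]$ with $\tau_N(hG)=0$ for all $h$ form an $S_N$-stable ideal. This ideal contains
\[
G=\psi\,\prod_{i\le n}y_i^{N-1-\alpha_i}\prod_{i>n}y_i^{N-i},
\]
which has degree $\binom N2$. The antisymmetrization of $G$ is therefore $\lambda\Delta_N(y)$ for some $\lambda\in R$. The monomials of $G$ that contribute are those whose first $n$ exponents are a permutation of $N-1,\dotsc,N-n$. Expanding $\Delta_n(y)$ as a determinant shows that $\pm\lambda$ is the coefficient of $y^\alpha$ in $\Delta_n(y)\psi$. Now \eqref{hankel} gives $\lambda\h_N=0$.
\end{proof}

\begin{theo}\label{rings}
Suppose $\phi\in M_n$ is a relation on $V$ of width at most $b$.
\begin{enumerate}
\item\label{ra} We have $\h_{b+3n-2}\,\bar\phi=0$.
\item\label{rb} If $R$ is reduced or contains $\Q$, then $\h_{b+2n-1}\,\bar\phi=0$.
\end{enumerate}
\end{theo}

\begin{proof}
Fix $D$ with $\bar\phi_D\ne0$. Take $\sigma$ and $g$ as in Proposition~\ref{symbol}, and put $\psi=\pi(\sigma\phi)$. For every $h$, we have $\tau_n(h\psi)=\cp^{\otimes n}h\Theta\sigma\phi=0$, since $\phi$ is negligible. The top-degree part of $\psi$ is $g\Delta_n(y^2)$, and all exponents in $g$ are at most $b$. Lemma~\ref{extract}\ref{exb} gives
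\begin{equation}\label{key}
\mu\,g\,\Delta_n(y)\Delta_n(y^2)\in(y_1^N,\dotsc,y_n^N)\qquad\text{for } N\ge n,\ \mu\in\h_N.
\end{equation}
The exponents in this product are at most $b+3n-3$. So for $N=b+3n-2$ the product is zero, and hence $\mu g=0$. This proves \ref{ra}.

Now let $N=b+2n-1$ and $\mu\in\h_N$. The exponents in $g\Delta_n(y^2)$ are less than $N$, so Lemma~\ref{extract}\ref{exa} gives $\mu^ng=0$. If $R$ is reduced, it follows that $\mu g=0$.

Finally, suppose $\Q\subseteq R$. In view of \eqref{key}, it suffices to show that the map
\[
q\longmapsto q\,\Delta_n(y)\Delta_n(y^2)\bmod(y_1^N,\dotsc,y_n^N)
\]
is injective on polynomials with all exponents at most $b$. This can be checked over $\Q$. Let $q$ be in the kernel, and put $G=q\Delta_n(y^2)$. The exponents in $G$ are at most $N-1$, and the polynomial $G^*=(y_1\dotsm y_n)^{N-1}G(y_1^{-1},\dotsc,y_n^{-1})$ is divisible by $\Delta_n(y)$. Hence $GG^*\in(y_1^N,\dotsc,y_n^N)$. But the coefficient of $(y_1\dotsm y_n)^{N-1}$ in $GG^*$ is the sum of the squares of the coefficients of $G$. So $G=0$, and $q=0$.
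\end{proof}

By Lemma~\ref{negl}, the theorem applies to every nonzero negligible morphism. This leads to an exact description of the parameters that are compatible with a relation.

\begin{cor}\label{criterion}
Let $\omega$ be an admissible sequence in any commutative ring $R$.
\begin{enumerate}
\item\label{content} The elements of $R$ that occur as coefficients of negligible morphisms are exactly those of $\bigcup_N\Ann_R(\h_N)$. In particular, $\omega$ is compatible with a relation having a unit coefficient if and only if $\h_N=0$ for some $N$.
\item\label{simplicity} Every left tensor ideal of $\AB(\omega)$ is generated by an ideal of $R$ if and only if $\h_N=R$ for all $N$. In particular, over a field, $\AB(\omega)$ has a nonzero proper left tensor ideal if and only if $W(u)$ is rational.
\end{enumerate}
\end{cor}

\begin{proof}
\ref{content} Let $\phi\in M_n$ be negligible with at most $a$ dots, and put $N=a+3n-2$. By Theorem~\ref{rings}\ref{ra}, multiplying any such element by $\mu\in\h_N$ lowers its number of dots. So $\phi$ is annihilated by $\h_N^{a+1}$, and hence by $\h_{N(a+1)}$.

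For the converse, consider $\Upsilon_N=\Theta\Delta_N(y)D_0\in M_N$, which has a coefficient equal to $\pm1$. By the reflection of Lemma~\ref{support}\ref{supc}, every $\xi\colon\go^{2N}\to\one$ satisfies $\xi\Theta=\cp^{\otimes N}h(y)$ for some $h$. Thus $\xi\Upsilon_N\in\h_N$ by \eqref{hankel}, and $\gamma\Upsilon_N$ is negligible whenever $\gamma\h_N=0$.

\ref{simplicity} Suppose a left tensor ideal meets $R$ in $\mathfrak a$. Its elements become negligible over $R/\mathfrak a$. If $\h_N=R$ for all $N$, they vanish over $R/\mathfrak a$ by \ref{content}. If instead $\h_N\ne R$, then the left tensor ideal generated by $\h_N$ and $\Upsilon_N$ meets $R$ in $\h_N$ but is not generated by it. The last assertion is Kronecker's criterion that a Hankel matrix has finite rank exactly when its generating series is rational.
\end{proof}

\subsection{Analysis of minimal polynomials}\label{sec:minimal}

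For a monic $f\in R[u]$, define
\[
W_f(u)=\frac{(-1)^{\deg f}f(-u)-f(u)+\partial f(u)}{f(u)}.
\]
When $2$ is invertible, the equation $W=W_f$ is equivalent to $\OO_V=\OO_f$. In characteristic two, it says that $W=f'/f$. Call an ideal $I\subseteq R[x]$ \emph{closed} if $c(I)\subseteq I$ and $\tau(I)=0$.

\begin{lem}\label{closed}
Suppose $R$ is local and $I$ is a closed ideal containing a monic polynomial. Among the monic elements of $I$ of least degree, there is an $m$ with $W=W_m$.
\end{lem}

\begin{proof}
Let $p\in I$ be monic of least degree $d$. By \eqref{cformula}, the element $q=p-(-1)^dc(p)$ of $I$ has degree less than $d$. By minimality, its coefficient of $x^{d-1}$ is not a unit. Using \eqref{crec}, we see that
\[
xp+(-1)^dc(xp)=xq-(-1)^dp
\]
has degree $d$ and invertible leading coefficient. Let $m\in I$ be its monic multiple. Since $s^2=1$, we have $c^2=1$, and so $c(m)=(-1)^dm$. Since $\tau(x^km)=0$ for all $k$, the series $mW$ is a polynomial. Setting $x=-u$ in \eqref{cformula} now gives $(-1)^dm(-u)=m(u)+m(u)W(u)-\partial m(u)$, which says that $W=W_m$.
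\end{proof}

Let $K_n(V)$ be the ideal of those $\psi\in R[y_1,\dotsc,y_n]$ for which $\psi D_0$ acts as zero on $V$. Then $K_0(V)=0$ and, by adjunction, $K_1(V)$ is the annihilator of the dot on $\go V$. Composing with a crossing or a cap on the last cup shows that
\begin{equation}\label{Kclosed}
(1\otimes c)K_n(V)\subseteq K_n(V),\qquad (1\otimes\tau)K_n(V)\subseteq K_{n-1}(V),
\end{equation}
where $c$ and $\tau$ act on the last variable. In particular, $K_1(V)$ is closed. So, if $R$ is local and the dot is integral over $R$, Lemma~\ref{closed} already shows that $W=W_m$ for some monic $m$ of least degree annihilating the dot.

For the rest of this subsection, $R=\kk$ is a field and $V=L$ is a nonzero object on which the bubbles act by scalars, such as a brick. If $L$ satisfies a relation, then Proposition~\ref{symbol} shows that $K_n(L)\ne0$ for some $n$.

\begin{defin}\label{mL}
Let $e$ be least with $K_e(L)\ne0$. We define $m_L\in\kk[x]$ to be the monic polynomial of largest degree such that $m_L(y_e)$ divides every element of $K_e(L)$.
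\end{defin}

If the dot is algebraic, then $e=1$ and $m_L$ is its minimal polynomial.

\begin{theo}\label{main}
Suppose that $L$ satisfies a relation with $n$ strands and width at most $b$.
\begin{enumerate}
\item\label{ma} We have $W=W_{m_L}$.
\item\label{mb} We have $W=W_f$ for a monic divisor $f$ of $m_L$ with $\deg f\le b+2n-2$.
\item\label{mc} If $\cR$ is abelian and $L$ is a simple brick, then the dot is algebraic and $\deg m_L\le b+2n-2$.
\end{enumerate}
\end{theo}

\begin{proof}
\ref{ma} View the elements of $K_e(L)$ as polynomials in $y_1,\dotsc,y_{e-1}$ with coefficients in $\kk[y_e]$. These coefficients span a nonzero ideal of $\kk[y_e]$, whose monic generator is $m_L$. This ideal is closed, by \eqref{Kclosed} and the fact that $K_{e-1}(L)=0$. Now apply Lemma~\ref{closed}.

\ref{mb} Let $I$ be the radical of the bilinear form $\tau(gh)$ on $\kk[x]$. Equivalently, $I$ consists of the $g$ for which $\cu_g$ is negligible, so $I$ is a closed ideal. It contains $m_L$, and its codimension is the rank of the Hankel matrix. By Theorem~\ref{rings}\ref{rb}, this rank is at most $b+2n-2$. By Lemma~\ref{closed}, we can take $f$ to be the monic generator of $I$.

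\ref{mc} Put $I=K_1(L)$. We first show that, for all $k$,
\begin{equation}\label{Ksimple}
K_k(L)\ \text{ is generated by }\ \{g(y_i):g\in I,\ 1\le i\le k\}.
\end{equation}
These elements lie in $K_k(L)$ by the interchange law. Let $f_1,\dotsc,f_r$ be linearly independent modulo $I$. Since $L$ is a simple brick, the morphism $(\cu_{f_1},\dotsc,\cu_{f_r})\colon L^{\oplus r}\to\go^2L$ is a monomorphism. It remains so after applying $\go^{2k-2}$, because $\go$ is self-adjoint. Hence, if $\sum_j\psi_j(y_1,\dotsc,y_{k-1})f_j(y_k)\in K_k(L)$, then each $\psi_j$ lies in $K_{k-1}(L)$. Now \eqref{Ksimple} follows by induction.

By Proposition~\ref{symbol}, there is a $\psi\in K_n(L)$ with a top-degree monomial $y^\alpha$ whose exponents are less than $N=b+2n-1$. Suppose $I$ contained no nonzero polynomial of degree less than $N$. Then there would be linear functionals $\lambda_i$ on $\kk[x]$, vanishing on $I$, with $\lambda_i(x^k)=\delta_{k,\alpha_i}$ for $k<N$. By \eqref{Ksimple}, $\lambda_1\otimes\dotsb\otimes\lambda_n$ would kill $\psi$. However, as in the proof of Lemma~\ref{extract}\ref{exa}, its value on $\psi$ is the nonzero coefficient of $y^\alpha$.
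\end{proof}

The next two examples show that simplicity is needed in \ref{mc}, and that \ref{mb} does not extend to non-reduced rings.

\begin{eg}\label{transcendental}
Suppose $2\ne0$ in $\kk$, and let $\kk'$ be an algebraic closure of $\kk(\lambda)$, with $\lambda$ an indeterminate. The polynomial $f=u^2-\lambda$ has $W_f=0$. By \cite[Th.~C]{RS19}, the corresponding cyclotomic category over $\kk'$ contains an object with $W=0$ whose dot has minimal polynomial $f$. Regarded over $\kk$, this object satisfies the relation $(y_2^2-y_1^2)D_0$, while its dot is transcendental. The same holds for the image of $\one$ in the quotient of $\AB(0)$ by all relations on this object, and that image is a brick.
\end{eg}

\begin{eg}\label{dual}
Let $R=\kk[\varepsilon]/(\varepsilon^2)$, and let $(a_r)$ be a sequence in $\kk$ satisfying no linear recurrence. Put $\omega_{2r}=-2\varepsilon a_r$ and $\omega_{2r+1}=\varepsilon a_r$. This sequence satisfies the equations $\rho_r=0$ from the proof of Proposition~\ref{basis}, so it is admissible. As $\h_2=0$, it is compatible with the relation $\Upsilon_2$. However, $fW$ is not a polynomial for any monic $f$.
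\end{eg}

\subsection{Sharpness of the bound}

We finish by showing that the bounds in Theorems~\ref{rings}\ref{rb} and~\ref{main} cannot be improved for any $b$ and $n$.

\begin{theo}\label{sharp}
Let $n\ge1$ and $b\ge0$, with $N=b+2n-2\ge1$. Over $\C$, there is a simple brick $L$ in an abelian module category that satisfies a relation with $n$ strands and width at most $b$, and whose Hankel matrix has rank $N$. In particular, $W\ne W_f$ whenever $\deg f<N$.
\end{theo}

\begin{proof}
For $N=1$, take $L=\C$ in the category of vector spaces, with $\go$ acting as the identity and $x=0$. Now assume $N\ge2$, and put $k=\lfloor N/2\rfloor$. Let $(\g,\epsilon)$ be $(\mathfrak{sp}_N,-1)$ for even $N$ and $(\mathfrak{so}_N,1)$ for odd $N$. Let $E$ be the natural module. We use the standard action of $\AB$ on finite-dimensional $\g$-modules \cite{Naz96,RS19}. In it, $\go=E\otimes-$, the crossing is $\epsilon$ times the flip, and the dot is a nonzero multiple of the split Casimir operator plus a constant.

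Let $L=L(\lambda)$ be irreducible of highest weight $\lambda$, with integers $\lambda_1>\dotsb>\lambda_k>0$. Then $E\otimes L=\bigoplus_\nu L(\lambda+\nu)$, the sum being over the $N$ weights of $E$. The eigenvalues $a_\nu$ of the dot on the summands are distinct, because the numbers $2(\lambda+\rho,\nu)+(\nu,\nu)$ are distinct, where $\rho$ is half the sum of the positive roots. Taking traces gives
\[
\tau(h)=\epsilon\sum_\nu h(a_\nu)\frac{\dim L(\lambda+\nu)}{\dim L}.
\]
So the Hankel matrix has rank $N$. If $W=W_f$, then $fW$ is a polynomial, and so $\deg f\ge N$.

The element $A=\sum_{w\in S_{2n}}(-1)^{b\,\ell(w)}w$ acts on $E^{\otimes2n}$ as the antisymmetrizer. Consider the elements
\[
\phi_\alpha=A\,y^\alpha D_0,\qquad 0\le\alpha_1\le\dotsb\le\alpha_n\le b,\quad \alpha_i\equiv b\pmod2.
\]
The $D_0$-component of the symbol of $\phi_\alpha$ is $2^n\sum_{w\in S_n}y^{w\alpha}$, and the other components are obtained from it by permuting the endpoints, up to sign. So the symbols are linearly independent, and every nontrivial combination of the $\phi_\alpha$ is nonzero of width at most $b$. Each $\alpha_i$ can take $k-n+2$ values, so there are $\binom{k+1}{n}$ of these elements.

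On $L$, they act by elements of $\Hom_\g(L,\bigwedge^{2n}E\otimes L)$. The dimension of this space is at most that of the zero weight space of $\bigwedge^{2n}E$, which is $\binom kn$. Since $k\ge n-1$, we have $\binom kn<\binom{k+1}n$. Hence some nontrivial combination of the $\phi_\alpha$ is a relation on $L$.
\end{proof}

%=====================================
\section{Module categories over the affine Kauffman category}
%=====================================

In this section, we carry the results of Section~\ref{sec:BrauerModules} over to $\AK$, using the notation of Section~\ref{sec:AK}. Relations, negligible morphisms and the ideals $K_n(V)$ are defined as before, and Lemma~\ref{negl} is unchanged. We now let $\h_N$ be generated by the $N\times N$ minors of $(\omega_{i+j})_{i,j\in\Z}$. Equation \eqref{hankel} and Lemma~\ref{extract}\ref{exa} remain valid, with $h$ ranging over Laurent polynomials.

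\subsection{Relations and Hankel determinants}

\begin{theo}\label{ringsK}
Suppose $\phi\in M_n$ is a relation on $V$ that is a combination of diagrams with at most $a$ dots. Then $\h_{2a+2n-1}^n\,\phi=0$. Moreover, Corollary~\ref{criterion} holds for $\AK(\omega)$, with rationality of $W$ replaced by finiteness of the rank of $(\omega_{i+j})_{i,j\in\Z}$.
\end{theo}

\begin{proof}
Let $N=2a+2n-1$ and $\mu\in\h_N^n$. For any braid $\sigma$, the Laurent polynomial $\psi=\pi(\sigma\phi)$ satisfies $\tau_n(h\psi)=0$ for all $h$. By Proposition~\ref{windowK}, after multiplying $\psi$ by a monomial, we may assume that its exponents lie between $0$ and $N-1$. Lemma~\ref{extract}\ref{exa} then gives $\pi(\sigma\mu\phi)=0$. As this holds for all $\sigma$, Proposition~\ref{detectK} shows that $\mu\phi=0$. In particular, $\h_{nN}\phi=0$. The rest of the proof of Corollary~\ref{criterion} applies without change.
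\end{proof}

\subsection{Analysis of minimal polynomials}

Now let $R=\kk$ be a field. Following \cite{SW}, put $\Omega(u)=\sum_{k\ge0}\omega_ku^{-k}$ and
\[
\rOO(u)=\frac{(u^2-1)\big(t^{-1}+z\Omega(u)\big)-zu^2}{u^2-zu-1}.
\]
For a monic $f\in\kk[u]$ with $f(0)\ne0$, let $\delta\in\{0,1\}$ be the parity of $\deg f$, and put
\[
\check f(u)=\frac{u^{\deg f}f(u^{-1})}{f(0)},\qquad
\rOO_f(u)=\frac{t(u^2-1)-zf(0)u^\delta}{u^2-zu-1}\cdot\frac{\check f(u)}{f(u)}.
\]
Define the operator $c$ on $\kk[x^{\pm1}]$ by $T^{-1}\cu_f=\cu_{c(f)}$, and define closed ideals as before. By \eqref{skein} and \eqref{dotsK}, we have $c(1)=t$ and $c(xf)=x^{-1}c(f)-zxf+z\tau(xf)$. Hence, for a polynomial $f$,
\begin{equation}\label{cformulaK}
c(f)(x)=t^{-1}f(x^{-1})+z[f\Omega]_{\ge0}(x^{-1})-z\,\frac{xf(x)-x^{-1}f(x^{-1})}{x-x^{-1}}.
\end{equation}

\begin{lem}\label{closedK}
If a monic polynomial $m$ with $m(0)\ne0$ generates a closed ideal of $\kk[x^{\pm1}]$, then $\rOO=\rOO_m$.
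\end{lem}

\begin{proof}
Let $d=\deg m$. Since $\tau(x^km)=0$ for all $k$, the series $m\Omega$ is a polynomial. Thus $G(u)=(u^2-zu-1)m(u)\rOO(u)$ is a polynomial of degree $d+2$, with leading coefficient $t^{-1}+z\omega_0-z=t$. Setting $x=u^{-1}$ in \eqref{cformulaK} gives
\[
G(u)=(u^2-1)\,c(m)(u^{-1})-z\,m(u^{-1}).
\]
Since $m$ divides $c(m)$, it follows that $G=\check m\,q$ for a Laurent polynomial $q$ congruent to $-zm(0)u^{-d}$ modulo $u^2-1$. As $\check m$ is monic of degree $d$ with nonzero constant term, $q$ is a quadratic polynomial with leading coefficient $t$. Therefore $q=t(u^2-1)-zm(0)u^\delta$, as required.
\end{proof}

Let $L$ be a nonzero object on which the bubbles act by scalars. If $L$ satisfies a relation, then some $K_n(L)$ is nonzero, by Proposition~\ref{detectK}. We define $m_L$ as in Definition~\ref{mL}, requiring in addition that $m_L(0)\ne0$.

\begin{theo}\label{mainK}
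Suppose that $L$ satisfies a relation with $n$ strands that is a combination of diagrams with at most $a$ dots.
\begin{enumerate}
\item We have $\rOO=\rOO_{m_L}$.
\item We have $\rOO=\rOO_f$ for a monic divisor $f$ of $m_L$ with $\deg f\le2a+2n-2$.
\item If the module category is abelian and $L$ is a simple brick, then the dot is algebraic and $\deg m_L\le2a+2n-2$.
\end{enumerate}
\end{theo}

\begin{proof}
The inclusions \eqref{Kclosed} still hold. So the first two parts follow as in Theorem~\ref{main}, using Lemma~\ref{closedK} and Theorem~\ref{ringsK} in place of Lemma~\ref{closed} and Theorem~\ref{rings}. For the third part, the proof of \eqref{Ksimple} is unchanged. By Propositions~\ref{detectK} and~\ref{windowK}, the ideal $K_n(L)$ contains a nonzero polynomial with all exponents between $0$ and $2a+2n-2$. By \eqref{Ksimple}, this is impossible if $1,x,\dotsc,x^{2a+2n-2}$ are linearly independent modulo $K_1(L)$.
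\end{proof}

\end{document}
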